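\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the lifting theorem for $N_\infty$ operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balchin--MacBrough--Ormsby that the $N_\infty$ operads of a lossless group $G$ are classified by liftable transfer systems on $\Sub(G)/G$, together with its converse and the explicit test for liftability.
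\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $N_\infty$ operads of Blumberg--Hill~\cite{BH} specify which norm maps an equivariant commutative ring spectrum carries. For a finite group $G$, they are classified up to homotopy by indexing systems~\cite{BH,BP,GW,Rub1}, or equivalently by \emph{$G$-transfer systems}~\cite{BBR,Rub2}, which are certain partial orders on the subgroup lattice $\Sub(G)$. Transfer systems on abstract posets were introduced in~\cite{FOOQW}, and one may ask whether the classification can be carried out on the smaller poset $\Sub(G)/G$ of conjugacy classes.

Two examples of Rubin~\cite{Rub2} show that the answer depends on the group. For $\mathfrak S_3$, nine of the ten transfer systems on the square $\Sub(\mathfrak S_3)/\mathfrak S_3$ account for all of the operads. In $\mathfrak S_4$, a double transposition may be central or non-central in a Sylow $2$-subgroup containing it. A transfer system can tell these two inclusions apart, while conjugacy classes of subgroups cannot. Balchin, MacBrough, and Ormsby~\cite{BMO} found the dividing line, which they named \emph{losslessness}. Our purpose is to give a simpler proof of their result~\cite[Corollary 2.14 and Lemma 3.1]{BMO}.

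\begin{mainthm}[Corollary~\ref{cor:main} and Proposition~\ref{prop:criterion}]
A finite group $G$ is lossless if and only if lifting gives a bijection from liftable transfer systems on $\Sub(G)/G$ to homotopy classes of $G$-$N_\infty$ operads. For such a group, a transfer system $\cQ$ on $\Sub(G)/G$ is liftable if and only if $[K]\,\cQ\,[H]$ implies $[K\cap K']\,\cQ\,[H]$ for all $G$-conjugate subgroups $K,K'$ of $H$.
\end{mainthm}

The theorem is applied to dihedral groups in~\cite{BMO2}, and the test for liftability is recalled in~\cite{KLMSV}. The only earlier proof that we know is the original one. It has three parts, which we change as follows.
\begin{itemize}
\item The bijection is obtained in~\cite{BMO} from a Galois connection. We check the inverse directly. This part was already short, and its two ideas, that losslessness makes inclusions conjugate and that a maximal lower bound is represented by an intersection, are taken from the proofs of \cite[Proposition 2.10 and Lemma 2.9]{BMO}. We organize them around an interpolation property, Lemma~\ref{lem:interpolate}.
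\item The converse rests in~\cite{BMO} on Rubin's construction of the transfer system generated by a set of arrows. It can also be deduced from the description of join-irreducible transfer systems by Balchin--Spitz~\cite[\S2]{BS}, whose proof uses the same construction. We need no description of generated transfer systems. Instead we observe that non-trivial composition and restriction both lower the integer $|K|+|H|$ attached to an arrow $K\to H$.
\item The test for liftability is proved in~\cite{BMO} by an induction over triples of subgroups, with several cases. We choose one minimal subgroup and apply the restriction axiom on $\Sub(G)/G$ once, with no cases.
\end{itemize}

The last two devices have relatives in the literature. The transfer systems in our proof of the converse are down-sets for the componentwise order on non-identity arrows. Luo--Rognerud~\cite{LR} use this order to describe the spine of the lattice of transfer systems, and their lower bound for Boolean lattices counts pairs $A\subset B$ with $|A|+|B|$ fixed. Our minimal choice resembles the descent which produces factorizations in~\cite[\S4.2]{FOOQW}. We use no result from either place. As in~\cite{BMO}, the classification of $N_\infty$ operads by $G$-transfer systems is quoted in order to phrase the theorem in terms of operads, and the rest of the proof is self-contained.

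Section~\ref{sec:transfer} contains the bijection and its converse, and Section~\ref{sec:criterion} the test for liftability.

\subsection*{Conventions}
\begin{itemize}
\item $G$ is a finite group, and ${}^gH=gHg^{-1}$. Conjugacy always means conjugacy in $G$.
\item $[H]$ is the conjugacy class of $H$. In the poset $\Sub(G)/G$ we have $x\leqslant[H]$ when $H$ contains a member of $x$. Choosing representatives from the top down, every chain of classes is therefore represented by a chain of subgroups.
\item An \emph{arrow} $K\to H$ is a pair of subgroups $K\leqslant H$. It is an \emph{identity} if $K=H$, and \emph{proper} otherwise. Its \emph{type} is the pair $([K],[H])$, and its \emph{conjugates} are the arrows ${}^gK\to{}^gH$.
\item Numbered references to~\cite{BMO} follow the arXiv version.
\end{itemize}

\section{Transfer systems up to conjugacy}\label{sec:transfer}

Here we compare transfer systems on $\Sub(G)$ and on $\Sub(G)/G$, first for lossless groups and then for all others.

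\subsection{Definitions}

We need two kinds of transfer system.

\begin{defn}[\cite{BBR,Rub2}]
A \emph{$G$-transfer system} is a set $\cT$ of arrows which contains the identities and is closed under conjugation and under
\begin{itemize}
\item (composition) if $A\to B$ and $B\to C$ lie in $\cT$, then so does $A\to C$;
\item (restriction) if $B\to C$ lies in $\cT$ and $L\leqslant C$, then $B\cap L\to L$ lies in $\cT$.
\end{itemize}
\end{defn}

\begin{theorem}[{\cite{BH,BP,GW,Rub1,Rub2,BBR}; see \cite[Theorem 3.6]{FOOQW}}]\label{thm:operads}
The homotopy category of $G$-$N_\infty$ operads is equivalent to the poset of $G$-transfer systems under inclusion.
\end{theorem}

The remaining definitions are those of~\cite[\S2.1]{BMO}.

\begin{defn}\label{defn:cat}
A \emph{(categorical) transfer system} on a poset is a partial order $\cQ$ refining $\leqslant$ with the following property: if $x\,\cQ\,y$, if $z\leqslant y$, and if $w$ is a maximal common lower bound of $x$ and $z$, then $w\,\cQ\,z$.
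\end{defn}

\begin{defn}
Let $\cT$ be a set of arrows and $\cQ$ a relation on $\Sub(G)/G$. We write
\begin{itemize}
\item $\pi_*\cT$ for the set of types of arrows in $\cT$, a relation on $\Sub(G)/G$;
\item $\pi^{-1}\cQ$ for the set of arrows whose type lies in $\cQ$;
\item $\pi^*\cQ$ for the smallest $G$-transfer system containing $\pi^{-1}\cQ$.
\end{itemize}
A categorical transfer system $\cQ$ on $\Sub(G)/G$ is \emph{liftable} if $\pi_*\pi^*\cQ=\cQ$.
\end{defn}

\begin{defn}
The group $G$ is \emph{lossless} if, for every $H\leqslant G$, subgroups of $H$ which are conjugate in $G$ are conjugate under $N_G(H)$.
\end{defn}

Equivalently, \emph{$G$ is lossless when any two arrows of the same type are conjugate.} Indeed, after conjugating one of the arrows we may take them to be $K\to H$ and $K'\to H$, and an element carrying the first to the second is precisely an element of $N_G(H)$ carrying $K$ to $K'$. We use the definition in this form.

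\subsection{The bijection}

The following lemma lets us represent a chain of classes when both of its ends have already been chosen.

\begin{lemma}[Interpolation]\label{lem:interpolate}
Let $G$ be lossless. If $A\leqslant C$ and $[A]\leqslant x\leqslant[C]$, then $A\leqslant B\leqslant C$ for some $B\in x$.
\end{lemma}

\begin{proof}
Represent $[A]\leqslant x\leqslant[C]$ by a chain $A'\leqslant B'\leqslant C'$, and conjugate this chain by an element carrying $A'\to C'$ to $A\to C$.
\end{proof}

\begin{prop}\label{prop:forward}
Let $G$ be lossless, let $\cT$ be a $G$-transfer system, and put $\cQ=\pi_*\cT$. Then $\cT=\pi^{-1}\cQ=\pi^*\cQ$, and $\cQ$ is a liftable transfer system.
\end{prop}

\begin{proof}
Arrows of the same type are conjugate, so $\cT=\pi^{-1}\cQ$. Hence $\pi^*\cQ=\cT$ and $\pi_*\pi^*\cQ=\cQ$, and only Definition~\ref{defn:cat} remains to be checked. The relation $\cQ$ is reflexive and refines $\leqslant$. It is transitive because $\cT=\pi^{-1}\cQ$ is, and chains of classes are represented by chains of subgroups.

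Let $w,x,y,z$ be as in Definition~\ref{defn:cat}. Represent $w\leqslant z\leqslant y$ by $M\leqslant L\leqslant H$, and interpolate $K\in x$ between $M$ and $H$. Then $K\to H$ lies in $\cT$, so restriction gives $[K\cap L]\,\cQ\,z$. Since $w\leqslant[K\cap L]\leqslant x,z$, maximality gives $[K\cap L]=w$.
\end{proof}

\subsection{The converse}

We prove the converse in the strong form of \cite[Proposition 2.12]{BMO}, which allows arbitrary relations. Define the \emph{size} of an arrow $K\to H$ to be $|K|+|H|$. The type of an arrow determines its size, and whether it is proper.

\begin{prop}\label{prop:converse}
If every $G$-transfer system has the form $\pi^*\cQ$ for a relation $\cQ$ on $\Sub(G)/G$, then $G$ is lossless.
\end{prop}

\begin{proof}
Identities of the same type are always conjugate. So let $\cO$ be the conjugacy class of a proper arrow, of size $n$, and let
\[
\cS=\{\text{identities}\}\cup\{\text{arrows of size less than }n\}.
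\]
If $B\to C$ is a proper arrow of size at most $n$, then every arrow $A\to C$ with $A<B$ and every arrow $B\cap L\to L$ with $L<C$ has smaller size, and so lies in $\cS$. Any other composition or restriction of arrows of $\cS\cup\cO$ returns an identity or one of the given arrows. Thus $\cS$ and $\cS\cup\cO$ are both $G$-transfer systems.

Write $\cS\cup\cO=\pi^*\cQ$. The generating set $\pi^{-1}\cQ$ cannot lie in the smaller transfer system $\cS$, so it meets $\cO$. Every arrow of the same type as those in $\cO$ therefore lies in $\pi^{-1}\cQ\subseteq\cS\cup\cO$. Being proper and of size $n$, it lies in $\cO$.
\end{proof}

The two propositions give the first assertion of the main theorem.

\begin{corollary}\label{cor:main}
A finite group $G$ is lossless if and only if $\pi^*$ is a bijection from liftable transfer systems on $\Sub(G)/G$ to $G$-transfer systems, and hence to homotopy classes of $G$-$N_\infty$ operads. In that case $\pi^*$ is an isomorphism of posets with inverse $\pi_*$.
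\end{corollary}

\begin{proof}
Let $G$ be lossless. By Proposition~\ref{prop:forward}, $\pi_*$ takes values in liftable transfer systems and $\pi^*\pi_*$ is the identity. The other composite is the identity by the definition of liftability, and both maps preserve inclusions. The converse follows from Proposition~\ref{prop:converse}, and Theorem~\ref{thm:operads} gives the statement about operads.
\end{proof}

\begin{example}
Let $G=\mathfrak S_4$ and $P=\langle(1234),(13)\rangle$. The arrows $\langle(13)(24)\rangle\to P$ and $\langle(12)(34)\rangle\to P$ have the same type and have size $10$. They are not conjugate, since only the first has central source. By the proof of Proposition~\ref{prop:converse}, the identities, the arrows of size at most $9$, and the three conjugates of $Z(P)\to P$ form a $G$-transfer system which is not $\pi^*\cQ$ for any $\cQ$.
\end{example}

\section{The lifting criterion}\label{sec:criterion}

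It remains to recognize the liftable transfer systems. The difficulty is that $[K\cap L]$ need not be a maximal common lower bound of $[K]$ and $[L]$, as one sees from two distinct subgroups of order $2$ in $\mathfrak S_3$. We remove it by shrinking $K$ while keeping $K\cap L$ fixed.

\begin{prop}\label{prop:criterion}
Let $G$ be lossless. A categorical transfer system $\cQ$ on $\Sub(G)/G$ is liftable if and only if
\begin{equation}\label{eq:cap}
K,K'\leqslant H,\quad [K]=[K'],\quad [K]\,\cQ\,[H]
\qquad\Longrightarrow\qquad [K\cap K']\,\cQ\,[H].\tag{$*$}
\end{equation}
\end{prop}

\begin{proof}
If $\cQ$ is liftable, then Proposition~\ref{prop:forward}, applied to $\pi^*\cQ$, shows that $\pi^{-1}\cQ$ is a $G$-transfer system. Restricting $K\to H$ to $K'$ and composing with $K'\to H$ gives~\eqref{eq:cap}.

Now assume~\eqref{eq:cap}. It suffices to show that $\pi^{-1}\cQ$ is a $G$-transfer system, for then $\pi_*\pi^*\cQ=\pi_*\pi^{-1}\cQ=\cQ$. Only restriction is in question. Let $K,L\leqslant H$ with $[K]\,\cQ\,[H]$, and put $D=K\cap L$. Choose $J$ minimal among the subgroups satisfying
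\[
D\leqslant J\leqslant K\qquad\text{and}\qquad [J]\,\cQ\,[H],
\]
of which $K$ is one. We claim that $[D]$ is a maximal common lower bound of $[J]$ and $[L]$. Definition~\ref{defn:cat} then gives $[D]\,\cQ\,[L]$, as required.

Suppose that $[D]\leqslant w\leqslant[J],[L]$. By Lemma~\ref{lem:interpolate}, there is $M\in w$ with $D\leqslant M\leqslant L$, and then $J'\in[J]$ with $M\leqslant J'\leqslant H$. The subgroup $J\cap J'$ contains $D$, and $[J\cap J']\,\cQ\,[H]$ by~\eqref{eq:cap}. Minimality gives $J\leqslant J'$, so $J=J'$ as their orders agree. Thus $M\leqslant J\cap L=D$, and $w=[D]$.
\end{proof}

\begin{example}
In $G=\mathfrak S_3$, the only pairs of distinct conjugate subgroups are the pairs of subgroups of order $2$. Such a pair generates $G$, so $G$ is lossless. It also has trivial intersection, so~\eqref{eq:cap} says exactly that $[C_2]\,\cQ\,[G]$ implies $[e]\,\cQ\,[G]$. This is the condition which selects Rubin's nine transfer systems from the ten on the square.
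\end{example}

\end{document}
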